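\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,fullpage,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{claim}[theorem]
\newtheorem{claimm}[claim]{Claim}
\newenvironment{inproof}{\noindent\emph{Proof of Claim.}}{\hfill$\diamond$\medskip}
\newcommand{\pg}{\overline{P_2+P_3}}

\title{Clique-Width of $(2P_2,\overline{P_2+P_3})$-Free Atoms: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An atom is a graph without a clique cut-set. Dabrowski, Masa\v{r}\'ik, Novotn\'a, Paulusma and Rz\k{a}\.{z}ewski showed that the $(2P_2,\pg)$-free graphs, whose clique-width is unbounded, have atoms of bounded clique-width. We give a short, self-contained proof of this, with the explicit bound~$17$. It rests on one observation: in such an atom the non-neighbours of any vertex induce a $3$-colourable graph, and a bipartite one if the atom has no induced~$C_5$.
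\end{abstract}

\section{Introduction}\label{s-intro}

A bound on the clique-width of a graph class yields polynomial-time algorithms for many problems at once, including {\sc Colouring} and all problems expressible in MSO$_1$~\cite{CMR00,KR03,OS06}. For some problems less is needed. Tarjan~\cite{Ta85} showed that {\sc Colouring}, {\sc Maximum Clique} and {\sc Maximum Weighted Independent Set} can be solved by cutting a graph along cliques and working on the pieces that cannot be cut further, which are called \emph{atoms}. For these problems it is enough to bound the clique-width of the atoms of a hereditary class.

\medskip
\noindent
{\bf Our Focus.}
Gaspers, Huang and Paulusma~\cite{GHP19} found that the $(C_4,P_6)$-free graphs have atoms of bounded clique-width, although the class itself has unbounded clique-width. Dabrowski, Masa\v{r}\'ik, Novotn\'a, Paulusma and Rz\k{a}\.{z}ewski~\cite{DMNPR} then examined all classes with two forbidden induced subgraphs from this point of view. Their main result, which is our subject, supplies a second example.

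\begin{theorem}[{\cite[Theorem~2]{DMNPR}}]\label{t-main}
Clique-width is bounded on $(2P_2,\pg)$-free atoms and unbounded on $(2P_2,\pg)$-free graphs.
\end{theorem}

\noindent
{\bf Known Results.}
The second half of Theorem~\ref{t-main} is inherited from split graphs~\cite{MR99}, so the work lies in the first half. The proof in~\cite{DMNPR} sorts the vertices by their neighbours on an induced~$C_5$ or~$C_4$ and relates the resulting sets in fifteen claims. If there is no such cycle, it uses the characterization of split graphs by F\"oldes and Hammer~\cite{FH77}. It concludes with three results on graph operations that preserve boundedness of clique-width. We know of no shorter proof in the literature.

Neighbourhoods on an induced~$C_5$ have also been analysed in the larger class of $(P_5,\pg)$-free graphs~\cite{BH07,HK21,ML17}. On the complementary side, Choudum and Karthick~\cite{CK10} described the connected non-chordal $(C_4,P_2+P_3)$-free graphs by means of a list of basic graphs; see also~\cite{KM18}. We use none of these structural results.

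\medskip
\noindent
{\bf Our Results.}
We prove the following explicit form of the first half of Theorem~\ref{t-main} from first principles.

\begin{theorem}\label{t-17}
Every $(2P_2,\pg)$-free atom has clique-width, and even linear clique-width, at most~$17$.
\end{theorem}

\noindent
That linear clique-width is bounded was already remarked in~\cite{DMNPR}, without a constant. Our contribution is the proof, which is simpler in three respects.
\begin{itemize}
\item The atom hypothesis enters through a single colouring lemma (Lemma~\ref{l-key}). This replaces four separate arguments in~\cite{DMNPR}, as well as the appeal to the F\"oldes--Hammer theorem.
\item We do not classify the neighbourhoods on an induced~$C_4$. We extend the cycle to a maximal complete bipartite subgraph, after which two short claims do the work of nine.
\item The bound is read off from one vertex ordering, so no results on graph operations are needed.
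\end{itemize}
Section~\ref{s-pre} fixes terminology, Section~\ref{s-proof} contains the proof, and Section~\ref{s-con} comments on its limits.

\section{Preliminaries}\label{s-pre}

\subsection{General Graph Terminology}

Graphs are finite and simple. We write $G[S]$ for the subgraph induced by~$S$ and $G\setminus S$ for $G[V(G)\setminus S]$. The set of neighbours of~$v$ is~$N(v)$, and $N[v]=N(v)\cup\{v\}$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anti-complete} if none is. We write $P_n$ and~$C_n$ for the $n$-vertex path and cycle, $+$ for disjoint union, $2P_2$ for $P_2+P_2$, and a bar for the complement. A graph is \emph{$(H_1,H_2)$-free} if neither~$H_1$ nor~$H_2$ is an induced subgraph of it, and \emph{$H$-free} is defined likewise. Note that~$\pg$ consists of two non-adjacent vertices that are complete to a copy of $P_1+P_2$.

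A graph~$G$ is an \emph{atom} if $G\setminus K$ is not disconnected for any clique~$K$. A vertex~$v$ is \emph{simplicial} if~$N(v)$ is a clique. An atom with a simplicial vertex~$v$ is complete, since otherwise~$N(v)$ would separate~$v$ from its non-neighbours. We use nothing else about atoms.

The sets of a partition are allowed to be empty. A graph is \emph{complete multi-partite} if its vertices can be partitioned into independent sets, its \emph{parts}, that are pairwise complete. This holds exactly when the graph is $(P_1+P_2)$-free. A \emph{blow-up} of~$H$ arises by replacing each vertex of~$H$ with a possibly empty independent set, where two sets are complete if the corresponding vertices are adjacent, and anti-complete otherwise. A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set.

\subsection{Clique-width}

The \emph{clique-width} of~$G$ is the least~$k$ such that~$G$ can be built from single vertices with labels in $\{1,\ldots,k\}$ by taking disjoint unions, inserting all edges between two label classes, and changing one label into another. For \emph{linear clique-width}, each disjoint union may add only one vertex.

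Call an ordering $u_1,\ldots,u_n$ of~$V(G)$ a \emph{$k$-ordering} if, for every~$j$, the vertices $u_1,\ldots,u_j$ have at most~$k$ distinct neighbourhoods in $\{u_{j+1},\ldots,u_n\}$. The next lemma is known~\cite{Gu06,LR07}; we include its proof.

\begin{lemma}\label{l-order}
A graph with a $k$-ordering has linear clique-width at most $k+1$.
\end{lemma}

\begin{proof}
Add the vertices in order. Once~$u_j$ has been added, we maintain that only the labels $1,\ldots,k$ are in use, and that two vertices share a label exactly when they have the same neighbours among $u_{j+1},\ldots,u_n$. Create~$u_{j+1}$ with label $k+1$. Each label class is complete or anti-complete to~$u_{j+1}$, so we can insert its edges. The at most~$k$ classes required next are unions of the present classes, so relabelling restores the invariant.
\end{proof}

\section{The Proof of Theorem~\ref{t-17}}\label{s-proof}

Throughout this section, $G$ is a $(2P_2,\pg)$-free graph. We call a partition $(W,X,Y)$ of~$V(G)$ \emph{good} if
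\begin{itemize}
\item $G[W]$ is complete multi-partite and~$W$ is complete to $X\cup Y$,
\item $|X|\leq 10$, and
\item $G[Y]$ is bipartite or a blow-up of $C_5+P_1$.
\end{itemize}
Lemmas~\ref{l-c5} and~\ref{l-noc5} show that~$G$ has a good partition if it has no simplicial vertex. Listing~$X$, $Y$ and~$W$ in turn will then give a $16$-ordering.

The division according to whether~$G$ contains an induced~$C_5$, and the types of graph that remain at the end, come from~\cite{DMNPR}. In particular, Lemma~\ref{l-c5} condenses their Lemma~7. Covering vertices by independent sets of non-neighbours of edges, as in Lemma~\ref{l-key}, goes back to Wagon~\cite{Wa80}. The maximal choice in Lemma~\ref{l-noc5} is a standard device; see~\cite{CM14} for a similar use. We begin with the immediate consequences of the two forbidden graphs.

\begin{lemma}\label{l-basic}
Let~$A$ and~$B$ be disjoint independent sets of~$G$.
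\begin{enumerate}[(i)]
\item The common neighbours of any two non-adjacent vertices induce a complete multi-partite graph.
\item If~$A$ is complete to~$B$, then a vertex with two neighbours in~$A$ is adjacent to all of~$B$ or to none of~$B$.
\item The sets $N(a)\cap B$ with $a\in A$ are linearly ordered by inclusion. In particular, if each has size at most~$1$, then at most one vertex of~$B$ has a neighbour in~$A$.
\end{enumerate}
\end{lemma}

\begin{proof}
An induced $P_1+P_2$ among the common neighbours would give a~$\pg$, which proves~(i). For~(ii), apply~(i) to the two neighbours in~$A$ and note that~$B$ lies within one part. For~(iii), two incomparable sets would give a~$2P_2$.
\end{proof}

\begin{lemma}\label{l-key}
If~$v$ is not simplicial, then $G\setminus N[v]$ is $3$-colourable. If in addition~$G$ is $C_5$-free, then $G\setminus N[v]$ is bipartite, and it has an edge only if~$G$ contains an induced~$C_4$.
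\end{lemma}

\begin{proof}
Let~$s$ and~$t$ be non-adjacent neighbours of~$v$, and put $D=G\setminus N[v]$. The non-neighbours of~$s$ in~$D$ are independent, since an edge among them would form a~$2P_2$ with~$vs$. The same holds for~$t$. The remaining vertices of~$D$ form the set~$Z$ of those adjacent to both~$s$ and~$t$. They lie in the same part of $G[N(s)\cap N(t)]$ as~$v$, so~$Z$ is independent too. Hence~$D$ is $3$-colourable.

Suppose that an edge~$xy$ of~$D$ has no end in~$Z$. Each end misses~$s$ or~$t$, and they cannot miss the same one. So we may assume that~$x$ is adjacent to~$s$ but not~$t$, and~$y$ to~$t$ but not~$s$. Then $v,s,x,y,t$ induce a~$C_5$. Thus, if~$G$ is $C_5$-free, every edge of~$D$ has exactly one end~$z$ in~$Z$. It follows that~$D$ is bipartite, and any such~$z$ gives an induced~$C_4$ on $v,s,z,t$.
\end{proof}

\begin{lemma}\label{l-c5}
If~$G$ has no simplicial vertex and contains an induced~$C_5$, then~$G$ has a good partition.
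\end{lemma}

\begin{proof}
Let $C=v_1v_2v_3v_4v_5$ be an induced cycle, with indices taken modulo~$5$. Let~$W$ and~$O$ be the sets of vertices adjacent to all and to none of the vertices of~$C$, respectively. Define
\[
U_i=\bigl(N(v_{i-1})\cap N(v_{i+1})\bigr)\setminus N(v_i)
\qquad\text{and}\qquad
A_i=U_i\setminus\bigl(N(v_{i-2})\cup N(v_{i+2})\bigr),
\]
so that $v_i\in A_i$. By Lemma~\ref{l-basic}(i), the graph $G[N(v_{i-1})\cap N(v_{i+1})]$ is complete multi-partite. It contains~$W$, and~$U_i$ is the part containing~$v_i$. Hence~$G[W]$ is complete multi-partite, and~$U_i$ is independent and complete to~$W$. The set~$O$ is also complete to~$W$: if $o\in O$ missed $w\in W$, then $G\setminus N[o]$ would contain~$C$ and~$w$, which need four colours, contrary to Lemma~\ref{l-key}.

\begin{claimm}\label{c-cover}
Every vertex outside $W\cup O$ lies in some~$U_i$.
\end{claimm}
\begin{inproof}
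Let~$u$ be such a vertex. We may assume that~$u$ is not on~$C$ and, by symmetry, that it is adjacent to~$v_1$ but not~$v_2$. If~$u$ is adjacent to~$v_3$, then $u\in U_2$. Otherwise, as neither $\{u,v_1,v_3,v_4\}$ nor $\{u,v_5,v_2,v_3\}$ induces a~$2P_2$, the vertex~$u$ is adjacent to~$v_4$ but not~$v_5$. So $u\in U_5$.
\end{inproof}

\begin{claimm}\label{c-one}
For $j=i\pm2$, at most one vertex of~$U_i$ has a neighbour in~$A_j$.
\end{claimm}
\begin{inproof}
A vertex of~$A_j$ is adjacent to exactly one of~$v_{i-1}$ and~$v_{i+1}$. So it is not in~$U_i$, and by Lemma~\ref{l-basic}(ii), applied to~$U_i$ and $\{v_{i-1},v_{i+1}\}$, it has at most one neighbour in~$U_i$. Now apply Lemma~\ref{l-basic}(iii) to~$A_j$ and~$U_i$.
\end{inproof}

\noindent
Let~$X$ consist of the at most ten vertices singled out by Claim~\ref{c-one}, and let $Y=V(G)\setminus(W\cup X)$. Since $v_{i\pm2}\in A_{i\pm2}$, we have $U_i\setminus X\subseteq A_i$. By Claim~\ref{c-cover}, $Y$ is therefore partitioned into~$O$ and the five sets $A_i\setminus X$.

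By the choice of~$X$, the set $A_i\setminus X$ is anti-complete to~$A_{i\pm2}$. The set $O\cup A_i$ is independent, because it is anti-complete to the edge $v_{i-2}v_{i+2}$. Finally, any $u\in A_i$ and $u'\in A_{i+1}$ are adjacent, or else $uv_{i-1}$ and $u'v_{i+2}$ would form a~$2P_2$. So~$G[Y]$ is a blow-up of $C_5+P_1$, and $(W,X,Y)$ is good.
\end{proof}

\begin{lemma}\label{l-noc5}
If~$G$ has no simplicial vertex and is $C_5$-free, then~$G$ has a good partition.
\end{lemma}

\begin{proof}
If~$G$ is complete multi-partite, take $W=V(G)$. Otherwise some vertex is anti-complete to an edge, so~$G$ contains an induced~$C_4$ by Lemma~\ref{l-key}. We can therefore choose independent sets~$A$ and~$B$, complete to each other and each of size at least~$2$, with $A\cup B$ maximal. Let~$W$ be the set of vertices complete to $A\cup B$, and let $R=V(G)\setminus(A\cup B\cup W)$.

\begin{claimm}\label{c-vertex}
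Every $r\in R$ has a non-neighbour in each of~$A$ and~$B$. If it also has a neighbour in each, then it has exactly one in each.
\end{claimm}
\begin{inproof}
Suppose that~$r$ is complete to~$A$. As $r\notin W$, Lemma~\ref{l-basic}(ii) shows that~$r$ is anti-complete to~$B$. Then~$r$ can be added to~$B$, contrary to maximality. By symmetry, $r$ is not complete to~$B$ either. The second statement now follows from Lemma~\ref{l-basic}(ii).
\end{inproof}

\noindent
If $r\in R$ missed $w\in W$, then~$w$ and non-neighbours of~$r$ in~$A$ and~$B$ would form a triangle in $G\setminus N[r]$, contrary to Lemma~\ref{l-key}. So~$W$ is complete to all other vertices. Moreover, $G[W]$ is complete multi-partite by Lemma~\ref{l-basic}(i). It remains to split $A\cup B\cup R$ into~$X$ and~$Y$.

\begin{claimm}\label{c-edge}
If $r,r'\in R$ are adjacent, then $|A|=|B|=2$ and each vertex of~$A$ is adjacent to exactly one of $r,r'$.
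\end{claimm}
\begin{inproof}
No edge between~$A$ and~$B$ forms a~$2P_2$ with~$rr'$, so we may assume by symmetry that $N(r)\cup N(r')$ contains~$A$. (We shall see that it then contains~$B$ too.) By Claim~\ref{c-vertex}, there are $a,a'\in A$ with $a\in N(r)\setminus N(r')$ and $a'\in N(r')\setminus N(r)$. If some $b\in B$ missed both~$r$ and~$r'$, then $b,a,r,r',a'$ would induce a~$C_5$. Thus $N(r)\cup N(r')$ contains $A\cup B$. As neither~$r$ nor~$r'$ is complete to~$A$ or to~$B$, each of them has neighbours in both sets, and hence exactly one in each. Since $|A|,|B|\geq2$, the claim follows.
\end{inproof}

\noindent
If~$G[R]$ has an edge, take $X=A\cup B$ and $Y=R$, and fix $a\in A$. By Claim~\ref{c-edge}, we have $|X|=4$, and every edge of~$G[Y]$ has exactly one end in~$N(a)$. So~$G[Y]$ is bipartite.

If~$R$ is independent, let~$Q$ be the set of vertices of~$R$ with neighbours in both~$A$ and~$B$. Let~$X$ be the set of vertices of~$A$ with a neighbour in~$Q$, and let $Y=(A\setminus X)\cup B\cup R$. Claim~\ref{c-vertex} and Lemma~\ref{l-basic}(iii) give $|X|\leq1$. Every vertex of~$R$ is anti-complete to $A\setminus X$ or to~$B$, so again~$G[Y]$ is bipartite.
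\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-17}]
Let~$G$ be an atom. It is complete or has no simplicial vertex, so it has a good partition $(W,X,Y)$: take $W=V(G)$ in the first case, and use Lemma~\ref{l-c5} or~\ref{l-noc5} in the second.

The graph~$G[Y]$ has a $6$-ordering. If it is a blow-up of $C_5+P_1$, any ordering will do. If it is bipartite with classes~$S$ and~$T$, use Lemma~\ref{l-basic}(iii) to list~$T$ by increasing neighbourhood in~$S$. Insert each vertex of~$S$ just before its first neighbour in~$T$, or at the end if it has none. Then $s\in S$ and $t\in T$ are adjacent exactly when~$s$ precedes~$t$, so this is a $2$-ordering.

Now list~$X$ first, then~$Y$ in the above order, and then~$W$ one part after another. Since~$W$ is complete to~$Y$, an initial segment that avoids~$W$ has at most $|X|+6\leq16$ distinct neighbourhoods among the later vertices. An initial segment that ends in a part of~$W$ has at most two: its vertices in that part have the same neighbours, and its other vertices are adjacent to every later vertex. So we have a $16$-ordering, and Lemma~\ref{l-order} applies.
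\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
The first half follows from Theorem~\ref{t-17}. Split graphs are $(2P_2,C_4)$-free, and hence $(2P_2,\pg)$-free, because~$\pg$ contains an induced~$C_4$. Makowsky and Rotics~\cite{MR99} proved that split graphs have unbounded clique-width, which gives the second half.
\end{proof}

\section{Conclusions}\label{s-con}

We have reproved Theorem~\ref{t-main} by colouring non-neighbourhoods, and obtained the bound~$17$, which we have not tried to optimize. Theorem~\ref{t-main} is the one new bounded case in the summary of classes with two forbidden induced subgraphs in~\cite[Theorem~3]{DMNPR}; we have not revisited the other entries of that summary.

Dabrowski et al.~\cite{DMNPR} ask whether $(P_5,\pg)$-free atoms also have bounded clique-width. Our argument does not answer this, because Lemma~\ref{l-key} fails for them. Substituting a large clique for each vertex of~$C_5$ gives a $(P_5,C_4)$-free atom in which the non-neighbours of every vertex form a large clique.

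\end{document}
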